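\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\title{The exact threshold for sets of small popular doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
Let $S$ be a set of $N\ge Ct$ integers, where $C$ is an absolute constant. We prove that if $\sum_x\min(1_S*1_S(x),t)<3Nt-\lceil 5t^2/2\rceil$, then a short arithmetic progression contains all but fewer than $t/2$ points of $S$. For every $t$ this becomes false if equality is allowed. The result follows from a structure theorem with linear error terms which remains valid for popular doubling somewhat larger than $3$, where a second progression appears.
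\end{abstract}

\subjclass[2020]{11P70}
\keywords{small popular doubling, structure theorem, Pollard's theorem, progression}

\maketitle

\section{Introduction}

Freiman's $3k-4$ theorem says that a set $S$ of $N$ integers with $|S+S|<3N-3$ lies in an arithmetic progression of length (that is, number of terms) at most $|S+S|-N+1$. The union of two distant intervals shows that $3N-3$ is exactly the point at which this conclusion fails. In this paper we find the corresponding point for popular sums.

For finite subsets $A,B$ of an abelian group and an integer $t\ge0$ put
\begin{equation*}
 \Sigma_t(A,B)=\sum_x\min(1_A*1_B(x),t),\qquad \Sigma_t(A)=\Sigma_t(A,A),
\end{equation*}
where $1_A*1_B(x)$ counts the pairs $(a,b)\in A\times B$ with $a+b=x$. For sets of integers, Pollard's theorem \cite{pollard} gives
\begin{equation}\label{pollard}
 \Sigma_t(A,B)\ge t(|A|+|B|-t)\qquad\text{if }|A|,|B|\ge t.
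\end{equation}
When $A=B$ the size condition is unnecessary, as $|A|^2\ge t(2|A|-t)$.

Suppose that $\Sigma_t(S)\le(2+\delta)Nt$. Mazur \cite[Theorem 1.1]{mazur} proved that if $\delta>0$ and $\delta+\frac{5t}N\le\frac14$, then a progression of length at most $(1+2\delta)N+6t$ contains all but $\frac{5t}2$ points of $S$. Shao and Xu \cite{shaoxu} reached every $\delta<\frac{\sqrt5-1}2$ for small $t/N$, with length $(1+\delta)N+10\sqrt{tN}$ and $2\sqrt{tN}$ exceptional points. Shao's almost-all Balog--Szemer\'edi--Gowers theorem \cite{shao} gives every fixed $\delta<1$, with errors $o(N)$ as $t/N\to0$. The last two papers also treat two different summands, which we do not.

Errors of that size are too large to locate the threshold. The union of two distant intervals, each with more than $t$ points, has $\Sigma_t(S)$ equal to
\begin{equation*}
 \theta_t(N)=3Nt-\lceil 5t^2/2\rceil
\end{equation*}
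(see \eqref{sep} below). A progression missing fewer than $t/2$ of its points contains two consecutive integers and meets both intervals, so its length cannot be bounded in terms of $N$. Our main result is that this example is extremal.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $t$ be a positive integer, let $S\subset\Z$ have size $N\ge Ct$, and suppose that
\begin{equation*}
 \Sigma_t(S)\le(2+\delta)Nt<3Nt-\lceil5t^2/2\rceil.
\end{equation*}
Then an arithmetic progression of length at most $(1+\delta)N+Ct$ contains all but fewer than $t/2$ points of $S$.
\end{thm}

We prove this by describing the sets on both sides of the threshold. A \emph{double progression} is a union of two arithmetic progressions, possibly empty, with the same common difference.

\begin{thm}\label{beyond}
There is an absolute constant $C$ with the following property. Let $t\ge1$ and $b\ge0$ be integers, let $S\subset\Z$ have size $N\ge C(t+b)$, and suppose that $\Sigma_t(S)\le t(3N+b)$. Then at least one of the following holds:
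\begin{itemize}
 \item an arithmetic progression of length at most $2N+C(t+b)$ contains all but fewer than $t/2$ points of $S$;
 \item a double progression of size at most $N+C(t+b)$ contains all but fewer than $t$ points of $S$, and $\Sigma_t(S)\ge\theta_t(N)$.
\end{itemize}
\end{thm}

Thus $\delta$ may exceed $1$ by an absolute constant. For $t=1$ this is a theorem of Jin \cite{jin}, who also found the best coefficients of $b$. Combining his theorem with \cite{shao} gives such a dichotomy for general $t$, but with errors $o(N)$ and without the exact bound $\theta_t(N)$. Our proof uses neither result.

One step of the proof is an explicit statement which contains Mazur's theorem in its whole range.

\begin{thm}\label{explicit}
Let $t$ be a positive integer and let $S\subset\Z$ have size $N>0$. If $\Sigma_t(S)\le(2+\delta)Nt$ and $\delta+\frac{10t}N\le1$, then an arithmetic progression of length at most $(1+\delta)N+\frac t2+1$ contains all but fewer than $t/2$ points of $S$.
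\end{thm}

The appendix shows that this length and this number of exceptions are best possible, and that some lower bound on $N/t$ is needed in Theorem \ref{main}. We have not been able to decide whether the term $Ct$ in the length in Theorem \ref{main} can be replaced by $\frac t2+1$ in the remaining strip $3Nt-10t^2<\Sigma_t(S)<\theta_t(N)$. The constants $C$ are effective, but we have not computed them.

\section{Wrapping and periodicity}

From now on $t$ is fixed and we write $\Sigma$ and $\theta$ for $\Sigma_t$ and $\theta_t$. Implied constants are absolute. We allow sets and progressions in $\Q$, so that we can rescale freely; this changes nothing, since the integer terms of a progression form a progression. Let $\ell(S)$ be the least length of a progression containing all but fewer than $t/2$ points of $S$. Sets $A$ and $B$ are \emph{$\mu$-close} if $|A\triangle B|\le\mu$.

We always write $N=|S|$ and $D=D(S)=\{x:1_S*1_S(x)\ge t\}$. For $z\in S$ put $\deg z=|(z+S)\setminus D|$. Then, for every $Z\subset S$,
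\begin{equation}\label{degrees}
 \Sigma(S)=t|D|+\sum_{z\in S}\deg z,\qquad \Sigma(S)\ge\Sigma(S\setminus Z)+\sum_{z\in Z}\deg z.
\end{equation}

\begin{lm}\label{average}
Let $Y_1,\dots,Y_t\subset S$, with no point in more than two of these sets.
\begin{itemize}
 \item[(a)] If $|Y_j|\le k$ for all $j$, then $|D\cup(Y_j+S)|\le\Sigma(S)/t+k^2t/4$ for some $j$.
 \item[(b)] If $W\subset S$ is disjoint from all the $Y_j$, then
 \[\Sigma(S)\ge\Sigma(W)+\sum_j|(Y_j+W)\setminus(W+W)|.\]
\end{itemize}
\end{lm}

\begin{proof}
Let $Z_i$ be the set of points lying in at least $i$ of the sets. Counting the pairs in $(Z_1\times S)\cup(S\times Z_2)$ with sum outside $D$, we get
\[\sum_j\sum_{z\in Y_j}\deg z\le\Sigma(S)-t|D|+|Z_1||Z_2|.\]
As $|Z_1|+|Z_2|\le kt$, averaging gives (a). For (b), a number lying in $i\le t$ of the sets $Y_j+W$ has at least $i$ ordered representations.
\end{proof}

Call a pair $(A_1,A_2)$ \emph{separated} if $|A_1|,|A_2|\ge t/2$ and the sets $A_1+A_1$, $A_1+A_2$, $A_2+A_2$ are pairwise disjoint. For integers $r$ we have $\min(2r,t)=\min(r,\lceil t/2\rceil)+\min(r,\lfloor t/2\rfloor)$. So by \eqref{pollard} a separated pair satisfies
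\begin{multline}\label{sep}
 \Sigma(A_1\cup A_2)=\Sigma(A_1)+\Sigma(A_2)+\Sigma_{\lceil t/2\rceil}(A_1,A_2)+\Sigma_{\lfloor t/2\rfloor}(A_1,A_2)\\
 \ge\theta(|A_1|+|A_2|),
\end{multline}
with equality for intervals of length at least $t$.

Like Lev and Smeliansky \cite{levsmel} and Mazur \cite{mazur}, we will wrap $S$ around a cyclic group. The next lemma keeps track of the overlap, which may be large.

\begin{lm}\label{wrap}
Let $S\subset\Z$, let $X$ be its image in $\Z/q\Z$, and let $T$ be obtained from $S$ by deleting its largest point in each class modulo $q$. Then $\Sigma(S)\ge\Sigma(S,T)+\Sigma(X)$.
\end{lm}

\begin{proof}
Put $r_1=1_S*1_T$, $r_2=1_S*1_{S\setminus T}$ and $r=r_1+r_2$. It suffices to show that every class $\xi$ satisfies
\[\sum_{x\in\xi}\bigl(\min(r(x),t)-\min(r_1(x),t)\bigr)\ge\min(1_X*1_X(\xi),t).\]
If $r\le t$ on $\xi$, the left side equals $\sum_{x\in\xi}r_2(x)\ge1_X*1_X(\xi)$. Otherwise let $x_0\in\xi$ be largest with $r(x_0)>t$. In each representation $x_0=s+u$ with $s\in S$ and $u\in T$, replace $u$ by the largest point of $S$ in its class. This shows that the terms with $x>x_0$ add up to at least $r_1(x_0)$. The term at $x_0$ is at least $t-r_1(x_0)$, and the others are nonnegative.
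\end{proof}

Pollard's inequality can fail for a composite modulus. To deal with this we use the following case of \cite[Theorem 1.1]{gryn}; see \cite{grynwang} for a recent refinement.

\begin{thm}[Grynkiewicz]\label{gryn}
Let $X$ be a finite subset of an abelian group with $|X|\ge t$ and $\Sigma(X)\le2t|X|-2t^2$. Then there are $A,B\subset X$ such that $l=|X\setminus A|+|X\setminus B|\le t-1$ and
\[\Sigma(X)\ge2t|X|-(t-l)(|H|-\rho)-tl,\]
where $H$ is the stabiliser of $A+B$ and $\rho=|A+H|-|A|+|B+H|-|B|$.
\end{thm}

\begin{lm}\label{periodic}
Let $X$ be the image of $S\subset\Z$ in $\Z/q\Z$. Suppose that $n=|X|\ge t$ and $\Sigma(X)\le t(2n-5t)$. Then one of the following holds:
\begin{itemize}
 \item[(a)] for some $d\mid q$, a class modulo $d$ contains $n'\ge n-\frac{t-1}2$ elements of $X$, and $q/d\le2n'-5t$;
 \item[(b)] $S$ contains a separated pair of total size at least $n-t/2$;
 \item[(c)] $\Sigma(S)\ge t(\frac{19}6n-5t)$.
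\end{itemize}
\end{lm}

\begin{proof}
Apply Theorem \ref{gryn} and write $h=|H|=q/d$. The hypothesis forces $h-\rho\ge5t$. A coset of $H$ meeting $A$ contains at least $h-\rho>l$ points of $A$, so it meets $B$, and conversely. Thus $A+H=B+H$. Let $c_1,\dots,c_m\in\Z/d\Z$ label its cosets. Suppose that $X$ misses $\eta_1\le\dots\le\eta_m$ of their points respectively, and put $\eta=\sum\eta_i$. Then $n'=mh-\eta\ge n-l/2$ and $\eta\le\rho/2$, so $h-\eta\ge h/2+5t/2$. If $m=1$ we have (a).

By Kneser's theorem $|A+B|\ge|A+H|+|B+H|-h$, so the sums $c_i+c_j$ take at least $2m-1$ values. If $m=2$ this gives (b).

Let $m\ge3$. By \eqref{pollard}, the class $c_i+c_j$ contributes at least $t(2h-\eta_i-\eta_j-t)$ to $\Sigma(S)$. We use the $m$ classes $c_1+c_j$ and $m-1$ further classes. Since $\eta_i+\eta_j\le\eta$ unless $i=j=m$, the corresponding numbers $\eta_i+\eta_j$ add up to at most
\[(m\eta_1+\eta)+(m-2)\eta+2\eta_m\le(m+1)\eta.\]
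Therefore
\[\Sigma(S)/t\ge(2m-1)(2h-t)-(m+1)\eta=3n'-3t+(m-2)(h-\eta-2t).\]
The last term is at least $mh/6\ge n'/6$, and (c) follows.
\end{proof}

\section{Popular doubling less than $3$}

In this section we prove Theorem \ref{explicit}. The plan is to find a long progression inside $D$, and we begin by showing why that is enough.

Suppose that $S\subset\Q$ contains at least $2t$ integers. List it as $s_1,\dots,s_N$, with the integers first and in increasing order. The \emph{outer pairs} of $S$ are
\[a_j=s_{\lceil j/2\rceil},\qquad b_j=s_{N+1-\lceil(t+1-j)/2\rceil}\qquad(1\le j\le t).\]
No point is in more than two pairs. In total, at most $\frac{t-1}2$ points come before $a_j$ or after $b_j$ in the list, so
\begin{equation}\label{outer}
 b_j\notin\Z\qquad\text{or}\qquad b_j-a_j\ge\ell(S)-1.
\end{equation}

\begin{lm}\label{interval}
Suppose that $S$ consists of at least $2t$ integers and $s\le t$ other points, and that $D$ contains $L\ge1$ consecutive integers. Then
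\[\Sigma(S)\ge t\bigl(N+\min(\ell(S)-1,L-t)\bigr)-t^2/2.\]
\end{lm}

\begin{proof}
Let the $L$ integers form the interval $[\alpha,\beta]$, and let $M$ denote the minimum in the statement. Let $u_j$ count the $y\in S\cap\Z$ with $a_j+y<\alpha$. Record these as pairs $(a_j,y)$ for odd $j$ and $(y,a_j)$ for even $j$. Each sum occurs at most $t$ times, and at most $t^2/4$ pairs are recorded twice. So the integers below $\alpha$ contribute at least $\sum u_j-t^2/4$ to $\Sigma(S)$. Likewise, let $v_j$ count the $y\in S\cap\Z$ for which $b_j+y$ exceeds $\beta$ or is not an integer. We obtain
\[\Sigma(S)\ge\sum_j(L+u_j+v_j)-t^2/2.\]
If $b_j\in\Z$, a point $y\in S\cap\Z$ counted by neither $u_j$ nor $v_j$ lies in $[\alpha-a_j,\beta-b_j]$. Hence $L+u_j+v_j\ge N-s+\min(L,b_j-a_j)\ge N-s+M$. If $b_j\notin\Z$, which happens for at least $s$ indices, then $L+v_j\ge N-s+M+t$. Now sum over $j$.
\end{proof}

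Part (a) of the next lemma adapts an argument of Bardaji and Grynkiewicz \cite{bardaji} for ordinary sumsets. Part (b) measures the cost of distant points and will be used in the next section.

\begin{lm}\label{walk}
Let $W$ be a set of $n$ integers with minimum $0$ and maximum $\lambda$, and suppose that $\Delta=2n-\lambda-2\ge2t$. Put $E=D(W)\cup(\{0,\lambda\}+W)$.
\begin{itemize}
 \item[(a)] If $|E|<3n-2t-1$, then $D(W)$ contains $2n-2t-1$ consecutive integers.
 \item[(b)] Let $0<g\le n$ and let $a\le0$ be an integer. Suppose that $b\notin\Z$, or that $b\ge\lambda$ is an integer with $b-a\ge2n+g$. Then
 \[|E\cup(\{a,b\}+W)|\ge3n-3t+\min(g/20,\lambda-n).\]
\end{itemize}
\end{lm}

\begin{proof}
All intervals here consist of integers. For $-1\le y\le\lambda$ put $\phi(y)=2|W\cap[0,y]|-(y+1)$. This walk goes from $0$ to $\Delta+1$, stepping up at points of $W$ and down elsewhere. Call $y$ \emph{low} if $\phi(y)<t$, \emph{high} if $\phi(y)>\Delta-t$, and \emph{neutral} otherwise. For $y\in[0,\lambda]$ the pigeonhole principle gives
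\[1_W*1_W(y)\ge\phi(y),\qquad1_W*1_W(\lambda+y)\ge\Delta-\phi(y).\]
So $y\in D(W)$ unless $y$ is low, and $\lambda+y\in D(W)$ unless $y$ is high.

Let $U_-$ consist of $W$ and the points of $[0,\lambda]$ that are not low, and let $U_+$ consist of $W$ and those that are not high. Then $E_0=U_-\cup(\lambda+U_+)$ is a subset of $E$ of size $\lambda+n+\nu$, where $\nu$ is the number of neutral points outside $W$.

Let $y_1$ be the last low point and $y_2$ the first high point. If $y_2<y_1$, the walk descends through all $\Delta-2t+1$ neutral levels, so
\begin{equation}\label{descent}
 |E_0|\ge\lambda+n+\Delta-2t+1=3n-2t-1.
\end{equation}
If $y_1<y_2$, then $y_2-y_1\ge\Delta-2t+2$ and $D(W)\supset(y_1,\lambda+y_2)$. This proves (a).

In (b) we may replace a non-integer $b$ by a very large integer. Suppose first that $y_1<y_2$, and put
\[M=\min(b-a-\lambda,\lambda)\ge\Delta+2+\min(g,2\lambda-2n)\ge\Delta.\]
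Choose an interval $I=[u,v)\subset[0,\lambda)$ of length $M$ which contains $(y_1,y_2)$ or is contained in it. We claim that
\[|I\cap U_-\cap U_+|\ge(M+\Delta-2t)/2.\]
This is clear if $I\subset(y_1,y_2)$. Otherwise, each step down to a high level is matched by an earlier step up between the same two levels, so such steps fill at most half of $[y_2,v)$. Similarly, steps down to a low level are matched by later steps up, and fill at most half of $[u,y_1+1]$. At least $(M+y_2-y_1-2)/2$ points of $I$ remain, as claimed.

No point before $I$ is high and no point after $I$ is low. Hence for every $y\in[0,\lambda)$ one of $y,\lambda+y$ lies in $E_0\cap[u,v+\lambda)$, and both do if $y\in I\cap U_-\cap U_+$. As $b-a\ge\lambda+M$, each $w\in W$ has $a+w<u$ or $b+w\ge v+\lambda$, which gives $n$ further sums. The total is at least
\[\lambda+n+(M+\Delta-2t)/2\ge3n-t-1+\min(g/2,\lambda-n).\]

Now suppose that $y_2<y_1$. Reflecting $W$ interchanges the roles of $U_-$ and $U_+$, so we may assume that $G=b-\lambda\ge g/2$. By \eqref{descent} it is enough to show that $|(G+W)\setminus U_+|\ge g/20$. The left side is at least $\omega=|W\cap(\lambda-G,\lambda]|$, so we may assume that $G\le\lambda$ and $\omega<G/10$.

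Put $v=\lambda-2\omega$. All of $[\lambda-G,v]$ is high, and $\phi(\lambda-G)=\phi(\lambda)+G-2\omega$. So the last point $u<v$ which is not high satisfies $v-u\ge2G-4\omega\ge G$. Since $\phi(u+G)>\phi(u)$, we have $|W\cap(u,u+G]|\ge G/2$, whereas $|W\cap(v-G,v]|\le3\omega$. Thus $G+W$ has at least $G/5$ more points in $(u+G,v]$ than $W$ does. On this interval $U_+$ coincides with $W$, which finishes the proof.
\end{proof}

Note that deleting an endpoint of $W$ decreases $\Delta$ by at most $1$.

\begin{proof}[Proof of Theorem \ref{explicit}]
We prove by induction on $N$ that $\Sigma(S)\le t(3N-10t)$ implies $\ell(S)\le\Sigma(S)/t-N+t/2+1$. By \eqref{pollard} the hypothesis forces $N\ge9t$. We first find a progression $Q$ with
\begin{equation}\label{dense}
 |S\cap Q|\ge N-\tfrac{t+1}2,\qquad|Q|\le2|S\cap Q|-5t.
\end{equation}
As in \cite{gryn}, we try to delete a point. If $\Sigma(S\setminus\{z\})\le\Sigma(S)-3t$ for some $z$, the inductive hypothesis supplies $Q$. Otherwise $2\deg z-1<3t$, and so $\deg z\le3t/2$, for every $z$. Translate $S$ so that its minimum is $0$, and let $q$ be its maximum. At least $N-3t$ points $y\in S$ have $y,y+q\in D$, so $D$ meets at most $|D|-(N-3t)$ classes modulo $q$. By \eqref{degrees}, the image $X$ of $S$, which has $N-1$ elements, satisfies
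\[\Sigma(X)\le\Sigma(S)-t(N-3t)\le t(2|X|-5t).\]
Alternatives (b) and (c) of Lemma \ref{periodic} would give $\Sigma(S)\ge t(3N-8t)$, the former by \eqref{sep}. So (a) holds, and we take $Q$ to be the part of that class in $[0,q)$.

Rescale so that $Q$ is an interval of integers. Let $Y_j$ consist of the $\lceil j/2\rceil$-th smallest and the $\lceil j/2\rceil$-th largest point of $S\cap Q$. By Lemma \ref{average}(a), $|D\cup(Y_j+S)|\le3N-9t$ for some $j$. The part $W$ of $S\cap Q$ with these two endpoints arises by deleting at most $t-1$ points, so it has $n\ge N-\frac{3t-1}2$ and $\Delta\ge4t$. By Lemma \ref{walk}(a), $D$ contains $2N-5t$ consecutive integers. Lemma \ref{interval} now gives
\[\min(\ell(S)-1,2N-6t)\le\Sigma(S)/t-N+t/2<2N-6t,\]
which is the required bound.
\end{proof}

\begin{cor}\label{close}
Let $\mu\ge t$. If $\Sigma(A)\le t(2|A|+\mu)$, then $A$ is $O(\mu)$-close to a progression. If $A=A_1\cup A_2$ for a separated pair and $\Sigma(A)\le t(3|A|+\mu)$, then $A$ is $O(\mu)$-close to a double progression.
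\end{cor}

\begin{proof}
For the first claim use Theorem \ref{explicit} if $|A|\ge\mu+10t$, and the empty progression otherwise.

In the second, each term of \eqref{sep} is within $O(t\mu)$ of Pollard's bound. So $A_i$ is $O(\mu)$-close to a progression $P_i$, of difference $d_i>0$ say. We may assume that both $|A_i|$ exceed a large multiple of $\mu$. Suppose that $d_1<d_2$. No coset of $d_2\Z$ contains two consecutive terms of $P_1$, so the cosets can be split into two families, each containing at least a fifth of $P_1$. This splits $A_1$ into two parts of size at least $t$ whose sumsets with $A_2\cap P_2$ are disjoint. Applying \eqref{pollard} to both parts, we see that the two mixed terms of \eqref{sep} add up to at least $t(|A_1|+2|A_2|-O(\mu))$, which is too large. By symmetry $d_1=d_2$.
\end{proof}

\section{Finding two progressions}

We turn to sets which no short progression nearly covers. We will work with integers $\mu$ and $g$ satisfying
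\begin{equation}\label{H}
 t\le\mu\le g\le N,\qquad\Sigma(S)\le t(3N+\mu),\qquad\ell(S)\ge2N+g,
\end{equation}
where $g/\mu$ is large. In this section we approximate $S$ by a double progression, with an error that is small compared with $g$. We start with the case where a short progression covers most of $S$.

\begin{prp}\label{far}
Assume \eqref{H} with $g/\mu$ sufficiently large. If a progression $Q$ of length at most $2N+\mu$ contains all but at most $\mu$ points of $S$, then $S$ is $O(\mu)$-close to a progression.
\end{prp}

\begin{proof}
We first find a progression $Q'$ with
\[|S\cap Q'|\ge N-O(\mu),\qquad|Q'|\le2|S\cap Q'|-8t.\]
Rescale so that $Q$ is an interval of integers, and put $W=S\cap Q$. If the first or the last $60\mu$ terms of $Q$ include at most $15\mu$ points of $W$, deleting those terms gives $Q'$. Suppose that neither does. By \eqref{outer}, each outer pair contains a point $z_j$ which is not an integer or is at distance at least $g/3>60\mu$ from $Q$. Then $|(z_j+W)\setminus(W+W)|\ge15\mu$, and Lemma \ref{average}(b) yields
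\[\Sigma(W)\le t(3N-14\mu)\le t(3|W|-11\mu).\]
Now Theorem \ref{explicit}, applied to $W$, supplies $Q'$.

Rescale again so that $Q'$ is an interval of integers, and form the outer pairs anew. Let $W_j$ be $S\cap Q'$ without its $t+j$ smallest and $t+j$ largest points, and let $Y_j=\{a_j,b_j,\min W_j,\max W_j\}$. Lemma \ref{average}(a) gives a $j$ with $|D\cup(Y_j+S)|\le3N+5\mu$. After a translation, Lemma \ref{walk}(b) applies to $W_j,a_j,b_j$ with $g/2$ in place of $g$: indeed $n=N-O(\mu)$ and $\Delta\ge4t-1$. It shows that $\min(g/40,\lambda-n)\le O(\mu)$. As $g/\mu$ is large, $\lambda\le n+O(\mu)$.
\end{proof}

In general the two progressions will come from almost periods of $S$. We use Freiman's theorem together with its complement on long progressions (see \cite{bardaji,freiman}): if $R\subset\Z$ and $|R+R|\le3|R|-4$, then $R$ lies in a progression of length at most $2|R|-3$, and $R+R$ contains a progression of length $2|R|-1$ with the same difference.

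\begin{lm}\label{periods}
Let $S,T\subset\Z$ be finite and $k=|T|\ge10$. Suppose that $|(S+u)\setminus(S+v)|\le\frac52(k-1)$ for all $u,v\in T$. Then $S$ is $O(k)$-close to a double progression.
\end{lm}

\begin{proof}
We may assume that $N\ge10^4k$. The function $\|x\|=|(S+x)\setminus S|$ is even and subadditive. Put $B_\rho=\{x:\|x\|\le\rho\}$. Since $\sum_x(N-\|x\|)=N^2$, we have $|B_{N/2}|\le2N$. For $1\le\rho\le N/2$, the sum of $j=\lfloor N/(2\rho)\rfloor$ copies of $B_\rho$ lies in $B_{N/2}$. Hence $j(|B_\rho|-1)\le2N$, and so $|B_\rho|\le9\rho$.

Let $R_0=T-T$ and $R_{i+1}=R_i+R_i$. Then $R_i\subset B_{3\cdot2^ik}$, so $|R_{10}|\le27\cdot2^{10}k<3^{10}k$. As $|R_0|-\frac32\ge k$, some $i<10$ has $|R_{i+1}|\le3|R_i|-4$. Let $d>0$ be the difference given by Freiman's theorem for $R_i$. Since $0\in R_0\subset R_i$, we can write $\max R_0=pd$ with an integer $p$, where $k-1\le p<|R_i|=O(k)$. The set $R_{i+2}=R_{i+1}-R_{i+1}$ contains $jd$ whenever $|j|\le2p$. Therefore
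\begin{equation}\label{norms}
 \|pd\|\le\tfrac52p,\qquad\|jd\|=O(p)\quad\text{for }|j|\le2p.
\end{equation}

Cut each class modulo $d$ into blocks of $p$ consecutive terms. Call a block \emph{full} if more than half of it lies in $S$, and let $S^*$ be the union of the full blocks. By \eqref{norms} there are $O(p^2)$ pairs $x\in S$, $y\notin S$ lying in the same block or in adjacent blocks. Each point of $S\triangle S^*$ is in at least $p/2$ such pairs, and a full block next to one that is not full gives at least $p^2/4$. So $|S\triangle S^*|\le Kp/10$ for an absolute integer $K$, and $S^*$ consists of $O(1)$ runs of full blocks.

Group the runs of each class into clusters, starting a new cluster after every gap of at least $K$ blocks. Each cluster is $O(p)$-close to a progression of difference $d$. It has only $O(p)$ points unless it contains $K$ consecutive full blocks; in that case we call it \emph{long}. For a long cluster consider these $K$ blocks and the $K$ blocks following the cluster. Of the $p$ classes modulo $pd$ that meet them, all but at most $p/10$ have a point of $S$ in the former blocks and a point outside $S$ in the latter. Each such class contains, in between, a point $x\in S$ with $x+pd\notin S$. Thus every long cluster contributes at least $9p/10$ to $\|pd\|$, and by \eqref{norms} there are at most two of them.
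\end{proof}

\begin{prp}\label{coarse}
Let $\epsilon>0$ be sufficiently small. Suppose that $S\subset\Z$ satisfies \eqref{H} with $g=\min(\ell(S)-2N,N)$, and that $g/\mu$ is sufficiently large in terms of $\epsilon$. Then $S$ is $O(\epsilon g)$-close to a double progression.
\end{prp}

\begin{proof}
If $\ell(S)>3N$, put $S'=S$. Otherwise put $S'=S\cap P$, where $P$ is a progression of length $2N+g$ missing fewer than $t/2$ points of $S$. Let $m=\lceil\epsilon g\rceil$, and let $L$ and $R$ consist of the $m$ smallest and the $m$ largest points of $S'$. We look for $q$ with $1_R*1_{-L}(q)\ge m^2/(16g)$.

In the first case $g=N$. By \eqref{degrees}, $|D|\le4N$ and at most $4Nt\le m^2/2$ pairs in $L\times R$ have their sum outside $D$. By the Cauchy--Schwarz inequality,
\[\sum_x(1_R*1_{-L}(x))^2=\sum_x(1_R*1_L(x))^2\ge m^4/(16N),\]
so $q$ exists. In the second case, if $\max L$ and $\min R$ are fewer than $2N$ steps of $P$ apart, we are done by Proposition \ref{far} with $4m$ in place of $\mu$. If not, then $|R-L|\le g$, and again $q$ exists.

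As $q\ge\min R-\max L$, some interval $I$ of $q$ integers contains all but at most $2m+t$ points of $S$. Define $X$ and $T$ as in Lemma \ref{wrap}, and put $k=|T|=N-|X|$. Then
\[100\mu\le m^2/(16g)\le k\le2m+t\le N/100.\]

Suppose that $\Sigma(X)>t(2|X|-5t)$. Lemma \ref{wrap} gives $\Sigma(S,T)\le t(N+2k+6\mu)$. With $D'=\{x:1_S*1_T(x)\ge t\}$ we have
\[\Sigma(S,T)=t|D'|+\sum_{u\in T}|(S+u)\setminus D'|.\]
Discard the $2t$ points of $T$ with the largest terms. Each remaining term is at most $(\Sigma(S,T)-t|D'|)/(2t)$, so any two remaining points satisfy
\[|(S+u)\cup(S+v)|\le\Sigma(S,T)/t\le N+2.06k.\]
At least $0.98k$ points remain, and Lemma \ref{periods} finishes this case.

Otherwise Lemma \ref{periodic} applies. Alternative (c) is impossible, because $|X|\ge0.99N$. In alternative (b) we use Corollary \ref{close} with $O(m)$ in place of $\mu$. In alternative (a) the given class meets $I$ in a progression of length $q/d\le2N$ which contains all but at most $4m$ points of $S$, and we use Proposition \ref{far}.
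\end{proof}

\section{Completing the proof}

It remains to pass from approximate structure to an exact count. The approximate structure nearly determines $D$, so a point in the wrong place has large degree. Deleting such a point lowers $\Sigma(S)$ by more than it lowers $\theta(N)$.

\begin{prp}\label{exact}
Assume \eqref{H} with $g/\mu$ sufficiently large, and suppose that $S$ is $\mu$-close to a double progression. Then:
\begin{itemize}
 \item[(i)] $\Sigma(S)\ge\theta(N)$;
 \item[(ii)] a double progression of size $N+O(\mu)$ contains all but fewer than $t$ points of $S$;
 \item[(iii)] if $\mu_0\ge t$ and $\Sigma(S)\le t(3N+\mu_0)$, then $S$ is $O(\mu_0)$-close to a double progression.
\end{itemize}
\end{prp}

\begin{proof}
We are free to multiply $\mu$ by an absolute constant. We will construct a partition $S=A_1\cup A_2\cup Z$ with $\deg z\ge20\mu$ for all $z\in Z$, and a double progression $P^*\supset A_1$ of size $N+O(\mu)$, satisfying one of two conditions:
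\begin{itemize}
 \item[($\alpha$)] the pair $(A_1,A_2)$ is separated and $A_2\subset P^*$;
 \item[($\beta$)] $|A_2|\ge t/2$ and $\Sigma(A_1\cup A_2)\ge\Sigma(A_1)+t|A_1|+20\mu(|A_2|-t/2)$.
\end{itemize}
To see that this suffices, put $e=|Z|$ under ($\alpha$) and $e=|Z|+|A_2|-t/2$ under ($\beta$). Under ($\alpha$), \eqref{degrees} and \eqref{sep} give $\Sigma(S)\ge\theta(N-e)+20\mu e$. Under ($\beta$) we have $|A_1|=N-t/2-e$, and \eqref{degrees} and \eqref{pollard} give $\Sigma(S)\ge3t|A_1|-t^2+20\mu e$. In both cases
\[\Sigma(S)\ge\theta(N)+17\mu e.\]
This proves (i). Since $\Sigma(S)-\theta(N)\le4t\mu$, it also gives $e<t/4$, and hence (ii). For (iii) apply Corollary \ref{close} to $A_1\cup A_2$ under ($\alpha$), and to $A_1$ under ($\beta$).

For a progression $P$ of difference $1$, let $P^{[w]}$ denote its extension by $w$ terms at each end. Rescale so that $S$ is $\mu$-close to $P_1\cup P_2$, where $P_1,P_2$ are disjoint progressions of difference $1$. Let $K$ be a large absolute constant divisible by $10$.

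\medskip
\emph{Case 1: $|P_1|,|P_2|>K\mu$, and no progression of length at most $2N+K\mu$ contains $P_1\cup P_2$.}
Put $v=K\mu/10$ and $P_i'=P_i^{[v]}$, so that $2|P_1'|+2|P_2'|\le2N+K\mu$. If $P_1'+P_1'$ met $P_1'+P_2'$, then $P_1'\cup P_2'$ would lie in a progression of difference $1$ and length at most $2|P_1'|+|P_2'|$. The same holds with the indices exchanged. If $P_1'+P_1'$ met $P_2'+P_2'$, the union would lie in a progression of difference $\frac12$ and length at most $2|P_1'|+2|P_2'|$. So $(P_1',P_2')$ is separated.

Let $R$ be the union of the three progressions $P_i+P_j$. It has $3N+O(\mu)$ elements. All but $O(\mu)$ of them are in $D$, since $1_S*1_S\ge1_{P_i}*1_{P_j}-2\mu$. As $|D|\le3N+\mu$, we get $|D\setminus R|=O(\mu)$. Hence if $\deg z<20\mu$, each of $z+P_1$ and $z+P_2$ has at most $w=O(\mu)$ terms outside $R$. The implied constant does not depend on $K$, so we can take $w<v$. Then $z+P_i$ meets exactly one of the three progressions and lies in its extension by $w$ terms.

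If $z+P_i$ meets $P_i+P_j$ for some $i,j$, then $z\in P_j^{[w]}$. The only other possibility is
\[z+P_1\subset(P_2+P_2)^{[w]},\qquad z+P_2\subset(P_1+P_1)^{[w]}.\]
Writing $x_i=\min P_i$ and $y_i=\max P_i$, we then have $3(x_1-x_2)\in\Z$ and
\[2(x_1+x_2)-3\min_ix_i-w\le z\le2(y_1+y_2)-3\max_iy_i+w.\]
So $P_1\cup P_2$ lies in a progression of difference $\frac13$ and length at most $2|P_1|+2|P_2|+2w$, contrary to assumption. Thus $A_i=S\cap P_i^{[w]}$ and $P^*=P_1^{[w]}\cup P_2^{[w]}$ give the partition, with ($\alpha$).

\medskip
\emph{Case 2: otherwise.}
Now $S$ is $O(\mu)$-close to a single progression, trivially or by Proposition \ref{far}. After enlarging $\mu$ and rescaling, $S$ is $\mu$-close to $P=\{1,\dots,N\}$. All but $O(\mu)$ elements of $P+P$ lie in $D$.

Call a point \emph{far} if it is not an integer or its distance from $P$ is at least $N+g/2$. Suppose that neither point of an outer pair is far. By \eqref{outer} they lie on opposite sides of $P$, at distances which add up to at least $N+g$ and therefore both exceed $g/2$. For an integer $z$ at distance $h$ from $P$, the set $z+P$ has $\min(h,N)$ terms outside $P+P$. So for such a pair
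\begin{equation}\label{twosides}
 |(\{a_j,b_j\}+P)\setminus(P+P)|\ge N+g/2.
\end{equation}

By Lemma \ref{average}(a), some outer pair has $|D\cup(\{a_j,b_j\}+P)|\le3N+O(\mu)$. By \eqref{twosides} it contains a far point $z_0$. The set $R=(P+P)\cup(z_0+P)$ has $3N-1$ elements, so $|D\setminus R|=O(\mu)$. Its two parts lie in different cosets of $\Z$ or are at least $g/2$ apart. It follows that for some integer $w$ with $13\mu\le w=O(\mu)$, every point of degree less than $20\mu$ lies in
\[P^*=P^{[w]}\cup\{z_0\}^{[w]}.\]
Put $A_1=S\cap P^{[w]}$ and $A_0=S\cap\{z_0\}^{[w]}$. It remains to choose $A_2$ with $A_0\subset A_2\subset S\setminus A_1$ so that ($\alpha$) or ($\beta$) holds. Let $F$ consist of $A_0$ and the far points of $S$. Note that $F+A_1$ is disjoint from $A_1+A_1$.

\emph{Suppose that $|F|<t/2$.} Put $i=t-2|F|$. Choose $i$ indices $j$ whose outer pairs avoid $F$, and let $A_2$ be the union of $F$ and these pairs. Then $t/2\le|A_2|\le t/2+3i/2$. Apply Lemma \ref{average}(b) to $A_1\cup A_2$ with $W=A_1$, using these $i$ pairs once and each singleton of $F$ twice. A singleton contributes $|A_1|$. By \eqref{twosides} a pair contributes at least $N+g/2-O(\mu)\ge|A_1|+30\mu$. This gives ($\beta$).

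\emph{Suppose that $|A_0|<t/2\le|F|$.} Choose $A_0\subset A_2\subset F$ with $|A_2|=\lceil t/2\rceil$. If $t$ is even, Lemma \ref{average}(b) with each singleton of $A_2$ used twice gives ($\beta$). If $t$ is odd, this list has $t+1$ sets, so we merge one copy of $\{z_0\}$ with one copy of $\{z\}$, where $z\in A_2\setminus A_0$. As $|(z_0+P)\cap(z+P)|\le N-w$, we have
\[|\{z_0,z\}+A_1|\ge|A_1|+w-3\mu\ge|A_1|+10\mu,\]
and ($\beta$) follows again.

\emph{Suppose that $|A_0|\ge t/2$.} Take $A_2=A_0$. Then ($\alpha$) holds unless $A_0+A_0$ meets $A_1+A_1$, which requires $z_0\in\frac12+\Z$ and $-2w\le z_0\le N+2w$. In that event consider the progression $Q=\frac12\Z\cap[-g/5,N+g/5]$, which contains $A_0$. It is shorter than $\ell(S)$, so $|S\setminus Q|\ge t/2$. For $z\notin Q$, the set $z+P$ has at least $g/5-O(\mu)$ terms outside $R$. Form $t$ sets $Y_j$, each consisting of a point of $A_0$ and a point of $S\setminus Q$, with no point used more than twice. All of them satisfy $|D\cup(Y_j+S)|\ge3N+g/5-O(\mu)$, contradicting Lemma \ref{average}(a).
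\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
Put $\mu_0=t+b$ and suppose that the first alternative fails. Then $g=\min(\ell(S)-2N,N)\ge C\mu_0$. Fix a small absolute $\epsilon$, and then take $C$ large. By Proposition \ref{coarse}, $S$ is $\mu$-close to a double progression for some $\mu$ with $\mu_0\le\mu=O(\epsilon g)$. As $\epsilon$ is small, Proposition \ref{exact} applies. Part (i) gives $\Sigma(S)\ge\theta(N)$, and part (iii) improves the approximation to $O(\mu_0)$. We can therefore apply Proposition \ref{exact} once more with $\mu=O(\mu_0)$, and part (ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\delta+10t/N\le1$, use Theorem \ref{explicit}. Otherwise $2N<(1+\delta)N+10t$. Apply Theorem \ref{beyond} with $b=0$. Its second alternative is excluded by $\Sigma(S)<\theta(N)$, so $\ell(S)\le2N+O(t)\le(1+\delta)N+O(t)$.
\end{proof}

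\appendix

\section{Examples}

The threshold $\theta(N)$ was shown to be sharp in the introduction. Here we consider the other parameters.

\emph{The length.} Let $t\le N_2\le N_1-2t$. Let $S$ consist of $A=\{2,4,\dots,2N_1\}$ and $N_2$ consecutive odd numbers with at least $t$ points of $A$ on either side. All sums of two odd points lie in $D(A)$, so
\[\Sigma(S)=t(2N_1-t)+tN-\lceil t^2/2\rceil.\]
A progression of integers missing fewer than $t/2$ points of $S$ has difference $1$. Hence
\[\ell(S)=2N_1+1-2\lceil t/2\rceil=\lfloor\Sigma(S)/t-N+t/2+1\rfloor,\]
which is the bound of Theorem \ref{explicit}.

\emph{The exceptional points.} An interval together with $\lceil t/2\rceil-1$ very distant points has $\Sigma(S)\le(3t-1)N$. It satisfies the hypothesis of Theorem \ref{explicit} once $N\ge10t^2$, and a short progression covering most of the interval misses all the distant points.

\emph{The size of $N/t$.} Let $t=3$ and $S=\{0,\pm1,\pm M,\pm(M+1)\}$ with $M$ large. The function $1_S*1_S$ equals $7$ at zero, equals $4$ at the other six points of $S$, and is at most $2$ elsewhere. So $\Sigma(S)=39<40=\theta(7)$, while $\ell(S)>M$. Thus Theorem \ref{main} would be false under the assumption $N>2t$ alone.

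\end{document}
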